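\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[a4paper,left=3.2cm,right=3.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fii}{\varphi}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Large-sample matrix majorization via types]{Large-sample matrix majorization\\ via the method of types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A tuple of probability vectors majorizes a second tuple in large samples if, for all large $n$, one stochastic matrix carries the $n$-th Kronecker powers of the first to those of the second. Farooq, Fritz, Haapasalo and Tomamichel proved that this happens whenever a family of multivariate R\'enyi divergences is strictly larger on the first tuple. Their proof rests on a Vergleichsstellensatz for preordered semirings.

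We give a short elementary proof of the same theorem, with the same hypotheses and conclusion. It uses only the standard estimate for the probability of a type class and the separation of convex sets in finite dimensions. We also recover the characterization of asymptotic catalytic matrix majorization.
\end{abstract}

\maketitle

\section{Introduction}

A finite \emph{statistical experiment} assigns a probability vector $p^{(k)}$ to each of $d$ hypotheses, and can be recorded as the matrix $P=(p^{(1)},\ldots,p^{(d)})$ with these columns. Following Blackwell \cite{Blackwell}, one regards $P$ as at least as informative as $Q=(q^{(1)},\ldots,q^{(d)})$ if $Q=TP$ for a stochastic matrix $T$. This relation, written $P\succeq Q$, is known as \emph{matrix majorization} \cite{Dahl}. Experiments that are incomparable may become comparable upon repetition, and one says that $P$ majorizes $Q$ \emph{in large samples} if
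\begin{equation}\label{eq:large}
\big((p^{(1)})^{\otimes n},\ldots,(p^{(d)})^{\otimes n}\big)\succeq\big((q^{(1)})^{\otimes n},\ldots,(q^{(d)})^{\otimes n}\big)
\end{equation}
for all large $n$.

For $d=2$, Mu, Pomatto, Strack and Tamuz \cite{MPST} showed that this order is generically determined by the R\'enyi divergences. They reduced the question to first-order stochastic dominance on the real line and then applied large deviation estimates. They also pointed out that it is not clear how to carry this reduction over to $d>2$. The general case was settled by Farooq, Fritz, Haapasalo and Tomamichel \cite[Theorem 19]{FFHT}. For experiments whose columns have a common support, \eqref{eq:large} holds for large $n$ as soon as the quantities
\begin{equation}
D_\alpha(P)=\frac{1}{\max_k\alpha_k-1}\log\sum_i\prod_{k=1}^d\big(p_i^{(k)}\big)^{\alpha_k},
\end{equation}
for $\alpha$ in a range recalled below, and two families of their limits are all strictly larger for $P$ than for $Q$.

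The proof in \cite{FFHT} invokes a Vergleichsstellensatz of Fritz \cite[Theorem 8.6]{FritzII}, which belongs to the general theory of preordered semirings developed in \cite{FritzI,FritzII}. To apply it, one must classify the monotone homomorphisms and the monotone derivations of a semiring of matrices, and produce power universal elements by means of multiple hypothesis testing. The later extensions to other support conditions \cite{VTH} and to continuous sample spaces \cite{Haapasalo} use the same machinery, and we know of no proof for $d>2$ that avoids it.

This paper does two things.
\begin{itemize}
\item \textbf{We prove the large-sample theorem directly.} Theorem~\ref{thm:main} is \cite[Theorem 19]{FFHT} in full, and the proof uses no result of \cite{FFHT,FritzI,FritzII}. The sufficiency part has two steps. Proposition~\ref{prop:oneshot} is a one-shot criterion for majorization in terms of ratios of matrix entries. Proposition~\ref{prop:exponents} turns the divergence inequalities into statements about the exponential rates of these ratios, once outcomes have been grouped by type.
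\item \textbf{We deduce the catalytic theorem.} Theorem~\ref{thm:cat}, the second main result of \cite{FFHT}, then follows from a few lines of convexity.
\end{itemize}

The idea is as follows. By Blackwell's criterion, we must match every decision rule for $n$ copies of $Q$ by a rule for $n$ copies of $P$ whose total loss is no larger. Split the loss of the given rule into one term for each type and each hypothesis. There are only polynomially many terms, and after shifting and scaling the loss function, the largest has absolute value $1$. Two of the three groups of divergence inequalities show that $P$ can keep its total loss below an exponentially small number. This is good enough unless some term is noticeably negative. In that case the remaining group supplies a type of $P$ on which the same action has an exponentially large negative loss, and this outweighs everything else.

Several ingredients are borrowed. Large deviations were applied to large-sample majorization by Aubrun and Nechita \cite{AN}, by Jensen \cite{Jensen} and in \cite{MPST}. They were applied to the value of large samples in a fixed decision problem by Moscarini and Smith \cite{MS}, whereas here one sample size has to serve all decision problems. The variational formula \eqref{eq:var} is well known; see \cite{vEH} for $d=2$ and \cite{MBV} for the multivariate form. The catalyst is that of \cite{DFLY}, and the perturbation used for Theorem~\ref{thm:cat} is that of \cite{FFHT}. What we believe to be new is Proposition~\ref{prop:oneshot}, together with the observation that the hypotheses of \cite{FFHT} are dual to its conditions.

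Section~\ref{sec:prelim} fixes notation and collects textbook facts. Section~\ref{sec:main} contains the two propositions and the two theorems, and Section~\ref{sec:concl} closes with comments on the scope of the method.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notation}

Logarithms are natural. We write $\mc P_m$ for the simplex of probability vectors with $m$ entries, and $e_1,\ldots,e_d$ for the standard basis of $\R^d$. A matrix is \emph{stochastic} if its columns are probability vectors. We fix $d\geq2$, the case $d=1$ being trivial.

An \emph{experiment} is a stochastic matrix $P$ with $d$ columns $p^{(k)}$ that have a common support. Deleting zero rows gives an experiment that majorizes $P$ and is majorized by it. We always do so, and thus \emph{all entries of an experiment are positive}. The rows of $P$ are denoted by $p_i\in\R^d_{>0}$. The experiment $P\boxtimes Q$ has columns $p^{(k)}\otimes q^{(k)}$, so that \eqref{eq:large} reads $P^{\boxtimes n}\succeq Q^{\boxtimes n}$.

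The Kullback--Leibler divergence is $D(s\|p)=\sum_is_i\log(s_i/p_i)$, with $0\log0=0$. For $p\in\mc P_m$ with positive entries, it is a continuous, convex and non-negative function of $s\in\mc P_m$ that vanishes only at $s=p$.

\subsection{Matrix divergences}

The parameter sets of \cite{FFHT} are $A_+:=\mc P_d$ and
\begin{align*}
A_-&:=\Big\{\alpha\in\R^d\ \Big|\ \textstyle\sum_\ell\alpha_\ell=1,\text{ and for some $k$, }\alpha_\ell\leq0\text{ for all }\ell\neq k\Big\},\\
B_-&:=\Big\{\beta\in\R^d\ \Big|\ \textstyle\sum_\ell\beta_\ell=0,\text{ and for some $k$, }\beta_\ell\leq0\text{ for all }\ell\neq k\Big\}.
\end{align*}
We abbreviate $A_\pm^*:=A_\pm\setminus\{e_1,\ldots,e_d\}$ and $B_-^*:=B_-\setminus\{0\}$, and put $\fii_a(x):=\prod_kx_k^{a_k}$ for $a\in\R^d$ and $x\in\R^d_{>0}$. For $\alpha\in A_+^*\cup A_-^*$ and $\beta\in B_-^*$, let
\begin{align}
f_\alpha(P)&:=\sum_i\fii_\alpha(p_i),& D_\alpha(P)&:=\frac{\log f_\alpha(P)}{\max_k\alpha_k-1},\\
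f^\T_\beta(P)&:=\max_i\fii_\beta(p_i),& D^\T_\beta(P)&:=\frac{\log f^\T_\beta(P)}{\max_k\beta_k}.
\end{align}
The denominator of $D_\alpha$ is negative on $A_+^*$ and positive on $A_-^*$. The denominator of the \emph{tropical} divergence $D^\T_\beta$ is positive, and rescaling $\beta$ does not change $D^\T_\beta$.

The following known properties are needed only for the converse part of Theorem~\ref{thm:main} and for Theorem~\ref{thm:cat}.

\begin{lemma}\label{lem:div}
Let $P$ and $Q$ be experiments, and let $\alpha\in A_+^*\cup A_-^*$.
\begin{enumerate}[label=(\roman*)]
\item The function $\fii_\gamma$ is concave for $\gamma\in A_+$ and convex for $\gamma\in A_-$.
\item $D_\alpha$ is additive under $\boxtimes$, and $P\succeq Q$ implies $D_\alpha(P)\geq D_\alpha(Q)$.
\item If the columns of $P$ are pairwise distinct, then $D_\alpha(P)>0$.
\item Each $D^\T_\beta(P)$ with $\beta\in B_-^*$ and each $D(p^{(k)}\|p^{(\ell)})$ with $k\ne\ell$ is a limit of values $D_\alpha(P)$, along parameters that do not depend on $P$.
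\end{enumerate}
\end{lemma}

\begin{proof}
For $\gamma\in A_+$, the weighted AM--GM inequality says $\fii_\gamma(x)\leq\ip\gamma x$. For $\gamma\in A_-$ with $\gamma_k\geq1$, the number $x_k$ is the geometric mean of $\fii_\gamma(x)$ and the $x_\ell$, $\ell\neq k$, with weights $1/\gamma_k$ and $-\gamma_\ell/\gamma_k$. Then AM--GM gives $\fii_\gamma(x)\geq\ip\gamma x$. In both cases, equality forces the $x_\ell$ with $\gamma_\ell\neq0$ to coincide. Summing over the rows of $P$ proves (iii).

Applying these inequalities to $(x_\ell/y_\ell)_\ell$ shows that $\fii_\gamma$ is bounded above, respectively below, by the linear function $x\mapsto\fii_\gamma(y)\sum_\ell\gamma_\ell x_\ell/y_\ell$, with equality at $x=y$. This proves (i).

Since $\fii_\alpha$ is also homogeneous of degree one, $Q=TP$ implies $\fii_\alpha(q_j)\geq\sum_iT_{j,i}\fii_\alpha(p_i)$ for $\alpha\in A_+^*$, and the reverse for $\alpha\in A_-^*$. Summing over $j$ gives monotonicity. Additivity is clear, so (ii) holds.

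For (iv), scale $\beta$ so that its positive entry is $\beta_k=1$. For $\lambda>0$ we have $e_k+\lambda\beta\in A_-^*$ and
\[
D_{e_k+\lambda\beta}(P)=\frac1\lambda\log\sum_ip_i^{(k)}\fii_\beta(p_i)^\lambda.
\]
This tends to $D^\T_\beta(P)$ as $\lambda\to\infty$. For $\beta=e_k-e_\ell$, it tends to $D(p^{(k)}\|p^{(\ell)})$ as $\lambda\to0$.
\end{proof}

\subsection{Types and separation theorems}

The \emph{type} of a word in $\{1,\ldots,m\}^n$ is its vector of relative letter frequencies. We call these vectors \emph{$n$-types}, and write $C_s$ for the set of words of type $s$. Every vector in $\mc P_m$ can be rounded to an $n$-type by changing each entry by at most $1/n$.

\begin{lemma}[{\cite[Theorems 11.1.1 and 11.1.4]{CT}}]\label{lem:types}
There are at most $(n+1)^m$ $n$-types in $\mc P_m$. For each of them and each $p\in\mc P_m$,
\[
(n+1)^{-m}e^{-nD(s\|p)}\leq p^{\otimes n}(C_s)\leq e^{-nD(s\|p)}.
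\]
\end{lemma}

We use two standard consequences of the separating hyperplane theorem. The first is the convex version of Gordan's alternative.

\begin{lemma}[\cite{FGH}]\label{lem:alt}
Let $g_1,\ldots,g_d$ be real-valued convex functions on a non-empty convex set. If there is no point at which all of them are negative, then there is $\lambda\in\mc P_d$ such that $\sum_\ell\lambda_\ell g_\ell\geq0$ everywhere.
\end{lemma}

The second is Blackwell's criterion \cite{Blackwell}. In it, $L_{t,k}$ can be read as the loss, under hypothesis $k$, of the action taken on seeing outcome $t$ of $Y$.

\begin{lemma}\label{lem:blackwell}
Let $X$ and $Y$ be experiments with rows $x_s$ and $y_t$. Then $X\succeq Y$ provided that, for every family of vectors $L_t\in\R^d$ indexed by the rows of $Y$,
\begin{equation}\label{eq:blackwell}
\sum_s\min_t\ip{L_t}{x_s}\leq\sum_t\ip{L_t}{y_t}.
\end{equation}
\end{lemma}

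\begin{proof}
The matrices $TX$, with $T$ stochastic, form a compact convex set. The left side of \eqref{eq:blackwell} is the minimum over this set of the linear functional defined by $L$, and the right side is its value at $Y$. So no hyperplane strictly separates $Y$ from the set.
\end{proof}

\section{Matrix majorization}\label{sec:main}

\subsection{A one-shot criterion}

In the application of the next result, the rows of $X$ and $Y$ will be indexed by types, and $H_k$ will consist of the types that are typical for $q^{(k)}$.

\begin{proposition}\label{prop:oneshot}
Let $X$ and $Y$ be experiments with at most $N$ rows each. Put $r_\ell(s,t):=x_s^{(\ell)}/y_t^{(\ell)}$, and let $0<\eps\leq1/(6N^2d^2)$. Suppose that there are non-empty sets $H_1,\ldots,H_d$ of row indices of $Y$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item For every $s$, at least one of the following holds:
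\begin{enumerate}[label=(a\arabic*)]
\item there is $t$ with $r_\ell(s,t)\leq\eps$ for all $\ell$;
\item there is $k$ with $r_\ell(s,t)\leq\eps$ for all $t\in H_k$ and all $\ell\neq k$.
\end{enumerate}
\item For every $k$ and every $t\notin H_k$, there is $s$ with $r_k(s,t)\geq1/\eps$ and $r_\ell(s,t)\leq\eps\,r_k(s,t)$ for all $\ell\neq k$.
\end{enumerate}
Then $X\succeq Y$.
\end{proposition}

\begin{proof}
We verify \eqref{eq:blackwell}. Subtracting one vector $v$ from all the $L_t$ lowers both sides by $\sum_kv_k$. We may therefore assume that
\begin{equation}\label{eq:shift}
\min_{t\in H_k}L_{t,k}=0\qquad\text{for every }k.
\end{equation}
Put $w_{t,\ell}:=L_{t,\ell}\,y_t^{(\ell)}$. If all these numbers vanish, there is nothing to prove. Otherwise we rescale $L$ so that $\max_{t,\ell}|w_{t,\ell}|=1$. The inequality to be shown is
\begin{equation}\label{eq:goal}
\sum_s\psi(s)\leq\sum_{t,\ell}w_{t,\ell},\qquad\text{where}\quad\psi(s):=\min_t\sum_\ell w_{t,\ell}\,r_\ell(s,t).
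\end{equation}
The right side has at most $K:=Nd$ terms, and $\eps\leq1/(6K^2)$.

First note that $\psi(s)\leq d\eps$ for every $s$. Under (a1), use the given $t$ in the minimum. Under (a2), use a $t\in H_k$ with $w_{t,k}=0$, which exists by \eqref{eq:shift}. Hence the sum of $\psi(s)$ over any set of indices $s$ is at most $K\eps\leq1/6$.

Suppose that all $w_{t,\ell}\geq-1/(2K)$. Then one of them equals $1$, so the right side of \eqref{eq:goal} is at least $1/2$, and \eqref{eq:goal} holds.

Suppose instead that $w_{t,k}<-1/(2K)$ for some $t$ and $k$. Then $t\notin H_k$ by \eqref{eq:shift}. For the index $s$ provided by (b),
\[
\psi(s)\leq r_k(s,t)\Big(-\frac1{2K}+d\eps\Big)\leq-\frac{r_k(s,t)}{3K}\leq-2K.
\]
So the left side of \eqref{eq:goal} is at most $-2K+1/6$, while the right side is at least $-K$.
\end{proof}

\subsection{From divergences to exponents}

Let $P$ and $Q$ be experiments with $m$ and $m'$ rows. The hypotheses of the large-sample theorem are
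\begin{align}
D_\alpha(P)&>D_\alpha(Q)&&\text{for all }\alpha\in A_+^*\cup A_-^*,\label{eq:H1}\\
D^\T_\beta(P)&>D^\T_\beta(Q)&&\text{for all }\beta\in B_-^*,\label{eq:H2}\\
D(p^{(k)}\|p^{(\ell)})&>D(q^{(k)}\|q^{(\ell)})&&\text{for all }k\neq\ell.\label{eq:H3}
\end{align}
To put them in a convenient form, define for $a\in\R^d$
\[
E_P(a):=\min_{s\in\mc P_m}\sum_\ell a_\ell D(s\|p^{(\ell)}),
\]
and likewise $E_Q(a)$. If $\sum_\ell a_\ell=1$, the function being minimized equals $D(s\|s^*)-\log f_a(P)$, where $s^*_i:=\fii_a(p_i)/f_a(P)$. If $\sum_\ell a_\ell=0$, it equals $-\sum_is_i\log\fii_a(p_i)$. Therefore
\begin{equation}\label{eq:var}
E_P(\alpha)=-\log f_\alpha(P),\qquad E_P(\beta)=-\log f^\T_\beta(P)
\end{equation}
for $\alpha\in A_+^*\cup A_-^*$ and $\beta\in B_-^*$. Thus \eqref{eq:H1} and \eqref{eq:H2} say exactly that
\begin{equation}\label{eq:E}
E_P>E_Q\ \text{ on }A_+^*,\qquad E_P<E_Q\ \text{ on }A_-^*\cup B_-^*.
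\end{equation}
At the excluded vertices we have $E_P(e_k)=E_Q(e_k)=0$. Finally, for $s\in\mc P_m$ and $t\in\mc P_{m'}$, put
\[
\rho_\ell(s,t):=D(t\|q^{(\ell)})-D(s\|p^{(\ell)}).
\]

\begin{proposition}\label{prop:exponents}
Assume \eqref{eq:H1}--\eqref{eq:H3}.
\begin{enumerate}[label=(\roman*)]
\item If $s\notin\{p^{(1)},\ldots,p^{(d)}\}$, there is $t$ with $\rho_\ell(s,t)<0$ for all $\ell$.
\item For all $\ell\neq k$, we have $\rho_\ell(p^{(k)},q^{(k)})<0$.
\item If $t\neq q^{(k)}$, there is $s$ with $\rho_k(s,t)>0$ and $\rho_k(s,t)>\rho_\ell(s,t)$ for all $\ell\neq k$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Suppose that there is no such $t$. Lemma~\ref{lem:alt}, applied to the convex functions $\rho_\ell(s,\cdot)$, gives $\alpha\in A_+$ with $\sum_\ell\alpha_\ell\rho_\ell(s,t)\geq0$ for all $t$. Minimizing over $t$, we get
\[
E_Q(\alpha)\geq\sum_\ell\alpha_\ell D(s\|p^{(\ell)})\geq E_P(\alpha).
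\]
By \eqref{eq:E}, $\alpha$ must be a vertex $e_k$. But then $D(s\|p^{(k)})=0$, so $s=p^{(k)}$.

(ii) This is \eqref{eq:H3}.

(iii) Suppose that there is no such $s$. The function $g_k:=-\rho_k(\cdot,t)$ is convex. For $\ell\neq k$, the function $g_\ell:=\rho_\ell(\cdot,t)-\rho_k(\cdot,t)$ is affine, because the terms $s_i\log s_i$ cancel. Lemma~\ref{lem:alt} gives $\lambda\in\mc P_d$ with $\sum_\ell\lambda_\ell g_\ell\geq0$. In terms of $a:=e_k-\sum_{\ell\neq k}\lambda_\ell e_\ell$, this says that $\sum_\ell a_\ell\rho_\ell(s,t)\leq0$ for all $s$.

The entries of $a$ sum to $\lambda_k$. If $\lambda_k=0$, then $a\in B_-^*$. If $\lambda_k>0$, we replace $a$ by $a/\lambda_k\in A_-$. In either case $a_k>0$, and optimizing over $s$ gives
\[
E_Q(a)\leq\sum_\ell a_\ell D(t\|q^{(\ell)})\leq E_P(a).
\]
By \eqref{eq:E}, $a$ must be the vertex $e_k$. But then $D(t\|q^{(k)})=0$, so $t=q^{(k)}$.
\end{proof}

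\subsection{Large-sample and catalytic matrix majorization}

It remains to group outcomes by type and to combine the two propositions.

\begin{theorem}[{\cite[Theorem 19]{FFHT}}]\label{thm:main}
Let $P$ and $Q$ be $d$-tuples of probability vectors, the members of each tuple having a common support. If \eqref{eq:H1}, \eqref{eq:H2} and \eqref{eq:H3} hold, then for every sufficiently large $n$ there is a stochastic matrix $T_n$ with
\[
T_n(p^{(k)})^{\otimes n}=(q^{(k)})^{\otimes n}\qquad\text{for }k=1,\ldots,d.
\]
Conversely, if such a matrix exists for some $n\geq1$, then \eqref{eq:H1}--\eqref{eq:H3} hold with $\geq$ in place of $>$.
\end{theorem}

\begin{proof}
The converse follows from Lemma~\ref{lem:div}(ii) and (iv). So assume \eqref{eq:H1}--\eqref{eq:H3}.

By Proposition~\ref{prop:exponents}(ii) and continuity, there are $c>0$ and relatively open neighbourhoods $U_k\subseteq\mc P_m$ of $p^{(k)}$ and $V_k\subseteq\mc P_{m'}$ of $q^{(k)}$ such that
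\begin{equation}\label{eq:typical}
\rho_\ell(s,t)\leq-c\qquad\text{for all }s\in U_k,\ t\in V_k,\ \ell\neq k.
\end{equation}
By parts (i) and (iii) of that proposition, the continuous functions
\begin{align}
s&\longmapsto\min_{t\in\mc P_{m'}}\max_\ell\rho_\ell(s,t),\label{eq:F}\\
t&\longmapsto\min_{s\in\mc P_m}\max\Big\{-\rho_k(s,t),\ \max_{\ell\neq k}\big(\rho_\ell(s,t)-\rho_k(s,t)\big)\Big\}\label{eq:G}
\end{align}
are negative on the compact sets $\mc P_m\setminus\bigcup_kU_k$ and $\mc P_{m'}\setminus V_k$, respectively. After decreasing $c$, they are at most $-c$ there. Each $\rho_\ell$ is uniformly continuous, so for all large $n$ they remain at most $-c/2$ there when the minima are taken over $n$-types only. For large $n$, the set $H_k$ of $n$-types in $V_k$ is also non-empty.

Let $X$ and $Y$ be the experiments whose rows are indexed by the $n$-types in $\mc P_m$ and $\mc P_{m'}$, with entries
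\[
x_s^{(\ell)}:=(p^{(\ell)})^{\otimes n}(C_s),\qquad y_t^{(\ell)}:=(q^{(\ell)})^{\otimes n}(C_t).
\]
Mapping each word to its type shows that $P^{\boxtimes n}\succeq X$. Mapping each type $t$ to a uniformly random word in $C_t$ shows that $Y\succeq Q^{\boxtimes n}$, since every $(q^{(\ell)})^{\otimes n}$ is constant on $C_t$. So it suffices to prove $X\succeq Y$.

Put $N:=(n+1)^{m+m'}$. By Lemma~\ref{lem:types}, $X$ and $Y$ have at most $N$ rows, and
\[
N^{-1}e^{n\rho_\ell(s,t)}\leq r_\ell(s,t)\leq Ne^{n\rho_\ell(s,t)}.
\]
The conditions of Proposition~\ref{prop:oneshot} therefore hold with $\eps:=N^2e^{-cn/2}$. Indeed, \eqref{eq:typical} gives (a2) for $s\in U_k$, the bound on \eqref{eq:F} gives (a1) for all other $s$, and the bound on \eqref{eq:G} gives (b). Since $N$ is a polynomial in $n$, we have $\eps\leq1/(6N^2d^2)$ for all large $n$. Hence $X\succeq Y$.
\end{proof}

\begin{remark}
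The strict inequality \eqref{eq:H2} enters only through the case $\lambda_k=0$ in Proposition~\ref{prop:exponents}(iii). The conjecture of \cite{MPST} asked for strictness only at $\beta=e_k-e_\ell$. In that form the statement fails already for $d=3$ \cite{Balsubramani,Liu}.
\end{remark}

\begin{remark}\label{rem:catalyst}
If $P^{\boxtimes n}\succeq Q^{\boxtimes n}$, then $P\boxtimes R\succeq Q\boxtimes R$ for some experiment $R$, called a \emph{catalyst}. Following \cite{DFLY}, obtain $R$ by stacking the blocks $\frac1nP^{\boxtimes(n-1-j)}\boxtimes Q^{\boxtimes j}$ for $j=0,\ldots,n-1$. Up to the order of rows, $Q\boxtimes R$ then arises from $P\boxtimes R$ by replacing the block $\frac1nP^{\boxtimes n}$ with $\frac1nQ^{\boxtimes n}$.
\end{remark}

If a small error in the target is allowed, the non-strict inequalities become sufficient for catalytic majorization. As in the proof in \cite{FFHT}, the catalyst may have any finite number of outcomes.

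\begin{theorem}[{\cite[Theorem 22]{FFHT}}]\label{thm:cat}
Let $P$ and $Q$ be experiments, and let the columns of $P$ be pairwise distinct. The following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item There are experiments $Q'$ of the same size as $Q$ and arbitrarily close to it, such that $P\boxtimes R\succeq Q'\boxtimes R$ for some experiment $R$ depending on $Q'$.
\item $D_\alpha(P)\geq D_\alpha(Q)$ for all $\alpha\in A_+^*\cup A_-^*$.
\end{enumerate}
In (i), any one prescribed column of $Q'$ can be taken equal to that of $Q$.
\end{theorem}

\begin{proof}
Statement (i) implies (ii) by Lemma~\ref{lem:div}(ii) and the continuity of $D_\alpha$.

Assume (ii). By Lemma~\ref{lem:div}(iv), all of \eqref{eq:H1}--\eqref{eq:H3} hold non-strictly. Let $z$ be the prescribed column of $Q$, and for $\theta\in(0,1)$ put $Q':=(1-\theta)Q+\theta(z,\ldots,z)$. By Theorem~\ref{thm:main} and Remark~\ref{rem:catalyst}, it suffices to show that $P$ and $Q'$ satisfy \eqref{eq:H1}--\eqref{eq:H3} strictly, since $Q'\to Q$ as $\theta\to0$.

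For $\alpha\in A_-^*$, Lemma~\ref{lem:div}(i) and (iii) give
\[
f_\alpha(Q')\leq(1-\theta)f_\alpha(Q)+\theta\leq(1-\theta)f_\alpha(P)+\theta<f_\alpha(P).
\]
For $\alpha\in A_+^*$, the same chain holds with all inequalities reversed. This proves \eqref{eq:H1}. By the joint convexity of $D$, the divergence between columns $k\neq\ell$ of $Q'$ is at most $(1-\theta)D(p^{(k)}\|p^{(\ell)})<D(p^{(k)}\|p^{(\ell)})$, which proves \eqref{eq:H3}.

For \eqref{eq:H2}, scale $\beta$ so that $\beta=e_k-\gamma$ with $\gamma\in A_+$ and $\gamma_k=0$. Put $M:=f^\T_\beta(P)$. Then $M\geq f_{e_k+\beta}(P)>1$ by Lemma~\ref{lem:div}(iii), and $q_j^{(k)}\leq M\fii_\gamma(q_j)$ for all $j$ by the non-strict form of \eqref{eq:H2}. Using the concavity of $\fii_\gamma$, we find for every row $q'_j$ of $Q'$ that
\[
(1-\theta)q_j^{(k)}+\theta z_j<M\big((1-\theta)\fii_\gamma(q_j)+\theta z_j\big)\leq M\fii_\gamma(q_j').
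\]
The left side is the $k$-th entry of $q_j'$, so $f^\T_\beta(Q')<M$.
\end{proof}

\section{Conclusion}\label{sec:concl}

We have obtained the large-sample and catalytic theorems of \cite{FFHT} from the method of types and convex duality. In this proof the parameter sets $A_+$, $A_-$ and $B_-$ arise as the multipliers of two finite systems of convex inequalities, and each group of hypotheses has its own task. The inequalities on $A_+$ ensure that every atypical type of $P$ is negligible next to some type of $Q$ under all hypotheses at once. The Kullback--Leibler inequalities take care of the typical types. The inequalities on $A_-$ and $B_-$ ensure that every type of $Q$ that is atypical for hypothesis $k$ is outdone by a type of $P$ that is both more likely under $k$ and stronger evidence for $k$.

We have used the positivity of the entries to make the functions $\rho_\ell$ finite and continuous, and the finiteness of the outcome sets to bound the number of types. It would be interesting to see whether Proposition~\ref{prop:oneshot} can be adapted to give equally direct proofs of the extensions in \cite{VTH,Haapasalo}, which we have not treated.

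\begin{thebibliography}{99}

\bibitem{AN} G.~Aubrun and I.~Nechita, Catalytic majorization and $\ell_p$ norms, \emph{Comm. Math. Phys.} \textbf{278} (2008), 133--144.

\bibitem{Balsubramani} A.~Balsubramani, All you need is log, arXiv:2606.27349 (2026).

\bibitem{Blackwell} D.~Blackwell, Equivalent comparisons of experiments, \emph{Ann. Math. Statist.} \textbf{24} (1953), 265--272.

\bibitem{CT} T.~M.~Cover and J.~A.~Thomas, \emph{Elements of Information Theory}, 2nd ed., Wiley, 2006.

\bibitem{Dahl} G.~Dahl, Matrix majorization, \emph{Linear Algebra Appl.} \textbf{288} (1999), 53--73.

\bibitem{DFLY} R.~Duan, Y.~Feng, X.~Li and M.~Ying, Multiple-copy entanglement transformation and entanglement catalysis, \emph{Phys. Rev. A} \textbf{71} (2005), 042319.

\bibitem{vEH} T.~van Erven and P.~Harremo\"es, R\'enyi divergence and Kullback--Leibler divergence, \emph{IEEE Trans. Inf. Theory} \textbf{60} (2014), 3797--3820.

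\bibitem{FGH} K.~Fan, I.~Glicksberg and A.~J.~Hoffman, Systems of inequalities involving convex functions, \emph{Proc. Amer. Math. Soc.} \textbf{8} (1957), 617--622.

\bibitem{FFHT} M.~U.~Farooq, T.~Fritz, E.~Haapasalo and M.~Tomamichel, Matrix majorization in large samples, \emph{IEEE Trans. Inf. Theory} \textbf{70} (2024), 3118--3144; arXiv:2301.07353.

\bibitem{FritzI} T.~Fritz, Abstract Vergleichsstellens\"atze for preordered semifields and semirings I, \emph{SIAM J. Appl. Algebra Geom.} \textbf{7} (2023), 505--547.

\bibitem{FritzII} T.~Fritz, Abstract Vergleichsstellens\"atze for preordered semifields and semirings II, arXiv:2112.05949.

\bibitem{Haapasalo} E.~Haapasalo, Multivariate majorization of continuous statistical experiments, arXiv:2606.31296 (2026).

\bibitem{Jensen} A.~K.~Jensen, Asymptotic majorization of finite probability distributions, \emph{IEEE Trans. Inf. Theory} \textbf{65} (2019), 8131--8139.

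\bibitem{Liu} S.~L.~Liu, Blackwell boundaries, arXiv:2609.35062 (2026).

\bibitem{MS} G.~Moscarini and L.~Smith, The law of large demand for information, \emph{Econometrica} \textbf{70} (2002), 2351--2366.

\bibitem{MBV} M.~Mosonyi, G.~Bunth and P.~Vrana, Geometric relative entropies and barycentric R\'enyi divergences, \emph{Linear Algebra Appl.} \textbf{699} (2024), 159--276.

\bibitem{MPST} X.~Mu, L.~Pomatto, P.~Strack and O.~Tamuz, From Blackwell dominance in large samples to R\'enyi divergences and back again, \emph{Econometrica} \textbf{89} (2021), 475--506.

\bibitem{VTH} F.~Verhagen, M.~Tomamichel and E.~Haapasalo, Matrix majorization in large samples with varying support restrictions, arXiv:2407.16581 (2024).

\end{thebibliography}

\end{document}
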